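\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\sce}{\mathbf{sce}}
\newcommand{\sro}{\mathbf{sro}}
\newcommand{\ses}{\mathbf{ses}}
\newcommand{\sop}{\mathbf{sop}}

\begin{document}

\title{Halving a Plane Tree with Three Simultaneous Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simultaneous rotation turns any number of edges of a noncrossing straight-line spanning tree, each about one of its endpoints, so that the result is a spanning tree and no crossing occurs among the old and new edges.
Nichols, Pilz, T\'oth, and Zehmakan proved that $O(\log n)$ such operations connect any two noncrossing spanning trees on $n$ points in general position.
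We give a short, self-contained proof: three simultaneous rotations inside one triangulation remove all crossings with a halving line, and the two halves are then handled in parallel.
The resulting bound is $6\lceil\log_2(n-1)\rceil$.
A separate short argument reproves their $O(\log n)$ bound for simultaneous edge slides in convex position.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ points in the plane, no three on a line. We write $\mathcal{T}(S)$ for the family of \emph{plane trees} on $S$, that is, spanning trees whose edges are pairwise noncrossing line segments.
Nichols, Pilz, T\'oth, and Zehmakan~\cite{NPTZ} investigated how many operations of various kinds are needed to get from one plane tree to another. We recall the operations that concern us.

\paragraph{Simultaneous Operations.}
Consider a step from $T_1=(S,E_1)$ to $T_2=(S,E_2)$, both in $\mathcal{T}(S)$.
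\begin{itemize}\itemsep 0pt
\item The step is a \textbf{simultaneous compatible exchange} ($\sce$) if no two edges of $E_1\cup E_2$ cross.
\item It is a \textbf{simultaneous rotation} ($\sro$) if, in addition, some bijection from $E_1\setminus E_2$ to $E_2\setminus E_1$ maps every edge to an edge that shares an endpoint with it.
\item It is a \textbf{simultaneous edge slide} ($\ses$) if, moreover, whenever $uv$ is mapped to $uw$, we have $vw\in E_1\cap E_2$ and no edge of $E_1\cup E_2$ enters the interior of the triangle $\Delta(uvw)$. As in the stricter of the two variants in~\cite{NPTZ}, any two of these triangles may share at most one point.
\end{itemize}
All three relations are symmetric. As in~\cite{NPTZ}, exchanging only one of the pairs of edges need not give a tree.

\paragraph{General Position and Convex Position.}
An operation $\sop$ makes $\mathcal{T}(S)$ the vertex set of a \emph{transition graph}. The largest diameter of this graph over all $n$-element sets $S$ is denoted by $f_{\sop}(n)$, and its diameter for $n$ points in convex position by $f^{\cx}_{\sop}(n)$.

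\paragraph{Organization.}
Sections~\ref{ssec:results} and~\ref{ssec:previous} compare our proofs with earlier ones and identify the ideas that we borrow.
The main theorem, on rotations, is proved in Section~\ref{sec:Rotation}.
Section~\ref{sec:EdgeSlide}, on edge slides, is independent of it.
Section~\ref{sec:conclusion} discusses the remaining gap.

\subsection{Contributions and Related Previous Results}
\label{ssec:results}

Our main contribution is a simpler proof of the bound $f_{\sro}(n)=O(\log n)$ from~\cite[Theorem~1]{NPTZ}. Table~\ref{tbl:bounds} shows it alongside related bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Diameter & Lower Bd. & Upper Bd. & Proved Here\\
\hline\hline
$f_{\sce}(n)$ & $\Omega(\log n/\log\log n)$ \cite{BRUW} & $O(\log n)$ \cite{AAH} & $\Theta(f_{\sro}(n))$ [Cor.~\ref{cor:five}]\\
\hline
$f_{\sro}(n)$ & $\Omega(\log n/\log\log n)$ \cite{BRUW} & $O(\log n)$ \cite{NPTZ} & $\leq 6\lceil\log_2(n-1)\rceil$ [Thm.~\ref{thm:rotations}]\\
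\hline
$f^{\cx}_{\ses}(n)$ & $\Omega(\log n)$ \cite{NPTZ} & $O(\log n)$ \cite{NPTZ} & $O(\log n)$ [Thm.~\ref{thm:slides}]\\
\hline
\end{tabular}
\caption{Bounds for three simultaneous operations.}
\label{tbl:bounds}
\end{table}

\paragraph{Rotation.}
The proof in~\cite{NPTZ} sends a hull vertex to infinity, orders the edges by an above--below relation, and builds empty monotone polygons by ray shooting. These polygons define an operation \texttt{starify}, whose progress is measured by the widths of the edges and which is then simulated by four simultaneous rotations. The total is $8\lceil\log_2 n\rceil$.

We dispense with \texttt{starify} and the geometry behind it. Instead, we take an arbitrary triangulation containing the tree and list its triangles, beginning with those met by a halving line. Three changes of parent pointers, guided by this list, split the tree into two halves. We rely on just two standard facts: a noncrossing straight-line graph on $n\geq 3$ points extends to a triangulation, and the dual graph of a triangulation is connected.

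Two ingredients are adapted from~\cite{NPTZ}. Their simulation of \texttt{starify} rotates the edges leading to parents, assigns a triangle to each vertex, and repairs vertices at which both edges of that triangle point inward. Lemma~\ref{lem:decreasing} applies this device to a whole triangulation, rather than to special polygons. Recursion at a halving line through a hull vertex appears in their treatment of empty-triangle rotations~\cite[Theorems~6 and~7]{NPTZ}, where the triangles along the line are processed one at a time. The new point is that, for rotations, the first ingredient achieves the entire split in a constant number of steps.

\paragraph{Edge Slide.}
The bound $f^{\cx}_{\ses}(n)=O(\log n)$ is proved in~\cite[Theorem~17]{NPTZ} in three phases, with a case analysis of a dual tree. We keep the strategy of turning a constant fraction of the points into leaves on the hull, which goes back to work on triangulations~\cite{BCGMW,GHNPU}. We find these points by one count and a greedy choice, in the manner of Kirkpatrick~\cite{Kir}.

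\subsection{Further Related Work}
\label{ssec:previous}

Avis and Fukuda~\cite{AF} used a star at a hull vertex as the common target of all plane trees.
Parallel recursion on the two sides of a line also gives a logarithmic bound for compatible perfect matchings~\cite{matchings}.
The decreasing trees below are analogues of the upward and downward trees of~\cite{reconf}, with a combinatorial order in place of the $y$-coordinate.
For abstract graphs, changing all parent pointers at once is discussed by Gupta, Kumar, and Pai~\cite{GKP}.
Recent results on exchanging one edge at a time can be found in~\cite{BDKUV}.

\section{Rotation}
\label{sec:Rotation}

Fix a vertex $p$ of $\conv(S)$. All trees in this section are rooted at $p$ and directed toward it, and $u\to v$ means that $v$ is the parent of $u$. For the two lemmas, let $n\geq 3$ and let $G$ be a triangulation of $S$.

\begin{lemma}\label{lem:parents}
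If no edge has opposite directions in two spanning trees $T_1,T_2$ of $G$, then one simultaneous rotation takes $T_1$ to $T_2$.
\end{lemma}
\begin{proof}
For every $v\neq p$, map the edge leaving $v$ in $T_1$ to the edge leaving $v$ in $T_2$. This bijection $E_1\to E_2$ fixes every common edge, so it restricts to a bijection $E_1\setminus E_2\to E_2\setminus E_1$. Corresponding edges share an endpoint, and no two edges of $G$ cross.
\end{proof}

A \emph{traversal} of $G$ is a list $\Delta_1,\ldots,\Delta_m$ of all its triangles (bounded faces) in which $\Delta_1$ is incident to $p$ and every later triangle shares an edge with an earlier one. Since the dual graph is connected, every partial list with these properties extends to a traversal.

Given a traversal, order the points of $S$ by first appearance, starting with $p$ and then the other two vertices of $\Delta_1$. Let $q$ be the second point. For $v\notin\{p,q\}$, the first triangle incident to $v$ has the form
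\[
\Delta(a_vb_vv),\qquad\text{where } a_v<b_v<v.
\]
A spanning tree of $G$ is \emph{decreasing} if every parent precedes its children. Choosing any earlier neighbor in $G$ as the parent of each $v\neq p$ produces such a tree. By Lemma~\ref{lem:parents}, any two decreasing trees are at most one simultaneous rotation apart.

\begin{lemma}\label{lem:decreasing}
For every traversal of $G$ and every spanning tree $T$ of $G$, two simultaneous rotations take $T$ to a decreasing tree.
\end{lemma}
\begin{proof}
Call $v\notin\{p,q\}$ \emph{blocked} in a tree if both $a_v$ and $b_v$ are children of $v$.

\smallskip\noindent\textbf{First rotation.}
For every $v$ blocked in $T$, replace $b_v\to v$ by the edge $b_v\to a_v$ of $G$, and call the result $T'$. These replacements do not conflict, because $b_v$ has only one parent in $T$. Following an old edge reduces the depth in $T$, while following a new edge preserves that depth and leads to an earlier point. Thus $T'$ has no directed cycle. As every point other than $p$ still has exactly one outgoing edge, $T'$ is a spanning tree directed toward $p$. A new edge joins two siblings of $T$, so it does not occur in $T$ in either direction, and Lemma~\ref{lem:parents} applies.

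No vertex $v$ is blocked in $T'$. Indeed, neither $a_v\to v$ nor $b_v\to v$ can be new, since both lead to a later point; and if both were in $T$, then the second has been removed.

\smallskip\noindent\textbf{Second rotation.}
Give $q$ the parent $p$. For every $v\notin\{p,q\}$, choose as its parent one of $a_v,b_v$ that is not a child of $v$ in $T'$. The resulting tree is decreasing and reverses no edge of $T'$, so Lemma~\ref{lem:parents} applies again.
\end{proof}

\begin{theorem}\label{thm:rotations}
For every set $S$ of $n\geq 2$ points in general position, any two trees in $\mathcal{T}(S)$ are connected by at most $6\lceil\log_2(n-1)\rceil$ simultaneous rotations. In particular, $f_{\sro}(n)=O(\log n)$.
\end{theorem}
\begin{proof}
It suffices to take any $T\in\mathcal{T}(S)$ to the star centered at $p$ in at most $3k$ simultaneous rotations whenever $n-1\leq 2^k$. We use induction on $k$. If $n=2$, which covers $k=0$, then $T$ is this star. Let $n\geq 3$.

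Sort the other points radially around the hull vertex $p$, and take a line $h$ through $p$ that has $\lfloor (n-1)/2\rfloor$ of them strictly on one side and $\lceil (n-1)/2\rceil$ strictly on the other. An edge \emph{crosses} $h$ if its endpoints are strictly on opposite sides. Extend $T$ to a triangulation $G$, and let $\Delta_1,\ldots,\Delta_t$ be the triangles whose interiors meet $h$, in order along $h$ starting at $p$. Since $h$ contains no other point of $S$, consecutive triangles in this list share an edge that crosses $h$. Extend the list to a traversal.

Every $v\neq p$ is joined to an earlier point by an edge of $G$ that does not cross $h$. To see this, let $\Delta_i$ be the first triangle incident to $v$.
\begin{itemize}\itemsep 0pt
\item If $i=1$, take $vp$.
\item If $1<i\leq t$, then $a_vb_v$ is the edge shared with $\Delta_{i-1}$, and it crosses $h$. Join $v$ to whichever of $a_v,b_v$ lies on its own side.
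\item If $i>t$, then no edge of $\Delta_i$ crosses $h$. Take $va_v$.
\end{itemize}
These edges form a decreasing tree $D$. Two simultaneous rotations take $T$ to some decreasing tree by Lemma~\ref{lem:decreasing}, and a third takes that tree to $D$.

As no edge of $D$ crosses $h$, the tree $D$ is the union of two trees, one on each side of $h$, whose convex hulls meet only in their common vertex $p$. Each has at most $2^{k-1}$ other points, so by induction each becomes a star at $p$ within $3(k-1)$ simultaneous rotations. The two sequences stay inside their respective hulls and can therefore run in parallel. The total is at most $3k$.
\end{proof}

The lemmas also show that requiring common endpoints costs only a constant factor.

\begin{corollary}\label{cor:five}
Every simultaneous compatible exchange can be replaced by at most five simultaneous rotations. Hence $f_{\sce}(n)\leq f_{\sro}(n)\leq 5f_{\sce}(n)$.
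\end{corollary}
\begin{proof}
We may assume $n\geq 3$. Extend the union of the two trees to a triangulation, and fix any traversal. Each tree is within two steps of a decreasing tree, and these decreasing trees are at most one step apart.
\end{proof}

\section{Edge Slide}
\label{sec:EdgeSlide}

In this section $S$ is in convex position and $T\in\mathcal{T}(S)$. An \emph{interval} is a set of points of $S$ that are consecutive around the hull. Call a subtree $F$ of $T$ with at least one edge \emph{tidy} if the vertex set of every component of $T-E(F)$ is an interval. A single edge is tidy, since otherwise the two components would contain paths with alternating endpoints, and these paths would cross.

\begin{lemma}\label{lem:tidy}
The convex hulls of two edge-disjoint tidy subtrees $F,F'$ are disjoint or meet in a single common vertex.
\end{lemma}
\begin{proof}
The subtrees share at most one vertex. If their hulls have any other common point, then by convex position there are crossing segments $xx'$ and $yy'$ with $x,x'\in V(F)$ and $y,y'\in V(F')$. The component of $T-E(F)$ containing $F'$ is an interval containing $y$ and $y'$, so it contains one of $x,x'$, say $x$. Symmetrically, the component of $T-E(F')$ containing $F$ contains, say, $y$. The path from $x$ to $y$ in $T$ thus uses no edge of $F$ or $F'$. Deleting any of its edges separates $x,x'$ from $y,y'$, contradicting the tidiness of that edge.
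\end{proof}

\begin{theorem}\label{thm:slides}
For every set $S$ of $n$ points in convex position, any two trees in $\mathcal{T}(S)$ are connected by $O(\log n)$ simultaneous edge slides.
\end{theorem}
\begin{proof}
Fix $p\in S$. We take $T$ to the star centered at $p$ using at most four simultaneous slides and one recursive call on at most $25n/26$ points. For $n=1$ there is nothing to do, so let $n\geq 2$.

\paragraph{Tidy subtrees.}
For $v\in S$, let $v^+$ be its counterclockwise successor, and let $P_v$ be the path from $v$ to $v^+$ in $T$. Let $F_v$ consist of $P_v$ and all edges incident to $v$.
List $S$ clockwise from $v$ to $v^+$. Deleting an edge of $P_v$ splits this list into a prefix and a suffix. Consequently, if $v,u_1,\ldots,u_k=v^+$ are the vertices of $F_v$ in this order, then for some $j$ the neighbors of $v$ are $u_1,\ldots,u_j$, and $P_v=(v,u_j,u_{j+1},\ldots,u_k)$.
In $T-E(F_v)$, the point $v$ is isolated. The component of $u_i$ is a difference of two prefixes if $j\leq i<k$, and otherwise it is a component of $T$ minus one edge. Hence $F_v$ is tidy.

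\paragraph{Choosing the leaves.}
Deleting an edge leaves two intervals, so every edge lies on exactly two of the paths $P_v$. It follows that every edge lies in at most four of the subtrees $F_v$, and that
\[
\sum_{v\in S}|E(F_v)|=\sum_{v\in S}\bigl(\deg(v)+|E(P_v)|-1\bigr)=3n-4.
\]
If exactly $s$ points $v$ satisfy $|E(F_v)|\leq 4$, then $s+5(n-s)\leq 3n-4$, so $s\geq n/2+1$. For each such $v$, the subtree $F_v$ shares an edge with $F_w$ for at most $12$ other points $w$. We can therefore greedily choose a set $U\subseteq S\setminus\{p\}$ of at least $n/26$ points whose subtrees are pairwise edge-disjoint and have at most four edges each.

\paragraph{Sliding.}
For $v\in U$ and $i=1,\ldots,k-1$ in turn, replace $vu_i$ by the missing side of $\Delta(vu_iu_{i+1})$. That is, slide it along $vu_{i+1}$ if $i<j$, and along $u_iu_{i+1}$ if $i\geq j$. These triangles triangulate $\conv(F_v)$, and the changing subtree always consists of edges of this triangulation. By Lemma~\ref{lem:tidy}, $\conv(F_v)$ meets each of the other chosen hulls, and each remaining edge of $T$, in at most a common vertex. So the slides are valid and can be made for all $v\in U$ in parallel, in at most three rounds.

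A point $v\in U$ belongs to no other chosen subtree, since all its edges are in $F_v$. Hence every $v\in U$ is now a leaf attached to $v^+$, and $v^+\notin U$. Recursively take the tree on $S\setminus U$ to the star at $p$. A hull edge $vv^+$ does not interfere, as it meets $\conv(S\setminus U)$ only in $v^+$. Finally, for all $v\in U$ with $v^+\neq p$, slide $vv^+$ along $v^+p$ to $vp$. The triangles $\Delta(pvv^+)$ are empty and pairwise share only $p$, so this is one simultaneous slide, and it completes the star.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

The logarithmic bound for simultaneous rotations follows from recursive halving, because each split can be made within a single triangulation at constant cost. We have not narrowed the gap between $\Omega(\log n/\log\log n)$ and $O(\log n)$. By Corollary~\ref{cor:five}, however, closing it for rotations and closing it for compatible exchanges are the same problem.

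\end{document}
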